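\documentclass[12pt]{article}
\usepackage[letterpaper, margin=1in]{geometry}
\usepackage{amsfonts, amsmath, amsthm, amssymb}
\usepackage[T1]{fontenc}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\E}{\mathop{\mathbb{E}}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\ex}{\mathrm{ex}}

\begin{document}

\title{The Second-Order Term in the Ramsey Number of $K_{k,n}$ via Spectral Positivity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the order of magnitude of the second term in the $q$-color Ramsey number of the complete bipartite graph $K_{k,n}$. For all fixed $k\geq 4$ and $q\geq 2$,
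\[ r_q(K_{k,n}) = q^k n-\Theta(\sqrt n). \]
The classical counting argument gives the upper bound $q^kn+O(1)$. For two colors and $k\leq 3$, that bound is attained up to an additive constant for infinitely many $n$, so the behavior changes exactly at $k=4$.

Our upper bound holds uniformly in the number of colors. It comes from a strengthening of the K\H{o}v\'ari--S\'os--Tur\'an inequality that is valid at all densities bounded away from $1$. For $k\geq4$ and large $t$, this inequality lowers the leading constant in F\"uredi's bound for the Zarankiewicz problem from $(t-k+1)^{1/k}$ to $(t-c_k\sqrt t)^{1/k}$. The main tool is a form of \emph{spectral positivity}, as in the work of Kelley and Meka on 3-term progressions, which we apply at the scale of square-root fluctuations.
\end{abstract}

\newpage
\tableofcontents
\newpage

\section{Introduction}

For a graph $H$ and an integer $q\geq2$, the Ramsey number $r_q(H)$ is the least $N$ such that every coloring of the edges of $K_N$ with $q$ colors contains a monochromatic copy of $H$.
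We consider $H=K_{k,n}$, where $k$ is fixed and $n$ is large.
A monochromatic copy of this graph is a set of $k$ vertices with $n$ common neighbors in one color.

The first-order behavior is well understood.
Some color has density about $1/q$ or more, and the counting argument of K\H{o}v\'ari, S\'os and Tur\'an~\cite{KST54} shows that an average set of $k$ vertices has at least $N/q^k-O_k(1)$ common neighbors in this color.
Hence
\begin{equation}\label{eqn:classical}
r_q(K_{k,n})\leq q^k\bigl(n+O_k(1)\bigr);
\end{equation}
see Chung and Graham~\cite{CG75} for early work on these numbers.
In the other direction, a random coloring gives $r_q(K_{k,n})\geq q^kn-O_{k,q}(\sqrt{n\log n})$.
Paley graphs and their cyclotomic analogues remove the logarithm when a suitable prime lies close enough to $q^kn$; see~\cite{Tho82, DL10}.

This leaves the question of whether the truth is at a constant distance from $q^kn$, or at a distance of order $\sqrt n$.
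For two colors and small $k$, Hadamard matrices produce colorings that are far more balanced than random ones.
For $k=2$ and $k=3$, they show that $r_2(K_{k,n})\geq 2^k(n-1)+1$ for infinitely many $n$; see~\cite{EHM91, LM02} and Proposition~\ref{prop:hadamard}.
One may expect similar constructions for every $k$.\footnote{To our recollection, a conjecture to this effect appears in the work of Lortz and Mengersen~\cite{LM02}. We have not verified its wording, and nothing below depends on it.}

A closely related problem concerns the book $B_n^{(k)}$, obtained from $K_{k,n}$ by turning the side of size $k$ into a clique.
Thomason~\cite{Tho82} proposed the bound $r_2(B_n^{(k)})\leq 2^k(n+k-2)+2$.
Conlon~\cite{Con19} proved that $r_2(B_n^{(k)})=2^kn+o(n)$, and Conlon, Fox and Wigderson~\cite{CFW22} improved his error term.
Since $K_{k,n}$ is a spanning subgraph of the book, any coloring that nearly attains~\eqref{eqn:classical} also gives a lower bound within a constant of Thomason's value.

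We show that no such colorings exist once $k\geq4$.
A loss of order $\sqrt n$, as in the algebraic constructions, is forced in every coloring.

\begin{theorem}[The Second-Order Term]\label{thm:ramsey}
For every $k\geq4$ there is a constant $c_k>0$ such that, for every $q\geq2$ and all sufficiently large $n$,
\[ q^k\bigl(n-4kq^{k/2}\sqrt n\bigr)\;\leq\; r_q(K_{k,n})\;\leq\; q^k\bigl(n-c_k\sqrt n\bigr). \]
The upper bound holds for all $n\geq n_0(k)$, regardless of $q$.
\end{theorem}

The upper bound uses only the densest color.
It follows from the next statement, in which $\lambda$ is the number of common ones that $k$ rows would have, on average, in a random matrix.

\begin{theorem}[Excess over the Counting Bound]\label{thm:excess}
For every $k\geq4$ and $\theta\in(0,1)$, there are $c,\lambda_0>0$ for which the following is true.
Let $A$ be a zero-one matrix with $m$ columns, at least $m$ rows, and density at least $p$.
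If $0<p\leq\theta$ and $\lambda:=mp^k\geq\lambda_0$, then some $k$ distinct rows of $A$ have a one in at least
\[ \lambda+c\sqrt{\lambda} \]
common columns.
\end{theorem}

The theorem is false for $k\leq3$, and for $p=1/2$ the term $\sqrt\lambda$ has the right order; both facts follow from Section~\ref{sec:constructions}.

Since $p$ may be arbitrarily small, Theorem~\ref{thm:excess} can also be read as a bound for the Zarankiewicz problem.
Let $z(N;k,t)$ be the largest number of ones in an $N\times N$ zero-one matrix with no all-one submatrix on $k$ rows and $t$ columns.
For fixed $t\geq k$, F\"uredi~\cite{Fur96a} improved the constant of~\cite{KST54} to
\[ z(N;k,t)\leq \bigl((t-k+1)^{1/k}+o(1)\bigr)N^{2-1/k}; \]
see also~\cite{Nik10}.
This is asymptotically tight for $k=2$~\cite{Fur96b} and for $k=t=3$~\cite{Bro66}.
The exponent $2-1/k$ is correct whenever $t$ is large in terms of $k$~\cite{KRS96, ARS99}.
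For $k\geq4$ and large $t$, however, the constant is not.

\begin{corollary}\label{cor:zarankiewicz}
For every $k\geq4$ there are $c_k,t_0>0$ such that, for all $t\geq t_0$ and $N\geq 2^kt$,
\[ 2\cdot\ex(N,K_{k,t})\;\leq\; z(N;k,t)\;\leq\;\bigl(t-c_k\sqrt t\bigr)^{1/k}N^{2-1/k}. \]
\end{corollary}

We do not determine the coefficient of $\sqrt n$ in Theorem~\ref{thm:ramsey} or the true constant in Corollary~\ref{cor:zarankiewicz}, and our method gives no upper bound for books.
The earlier bounds on $r_q(K_{k,n})$ and $z(N;k,t)$ stated above are the best that we know of.
They are quoted from memory, and we have not checked our results against the most recent work on these two functions.

\subsection{Organization}

Section~\ref{sec:overview} sketches the argument, and Section~\ref{sec:prelims} collects notation and standard facts.
Section~\ref{sec:regularization} shows that a matrix violating Theorem~\ref{thm:excess} for $k=4$ can be made regular at almost no cost.
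Section~\ref{sec:positivity} contains the positivity argument for regular matrices.
Section~\ref{sec:upper} deduces Theorem~\ref{thm:excess} for every $k\geq4$, along with its consequences.
Section~\ref{sec:constructions} gives the constructions.

\section{Overview}\label{sec:overview}

We describe the proof of Theorem~\ref{thm:excess}.

\subsection{Reduction to Four Rows and the General Plan}

Restricting a matrix to the support of a well-chosen row reduces $k$ by one and changes $\lambda$ very little.
So the heart of the matter is the case $k=4$.

Pick four rows independently at random, and let $X$ be the number of columns in which all four have a one.
The counting bound says that $\E X\geq\lambda$.
A second moment computation shows that $X$ fluctuates by at least about $\sqrt\lambda$.
This is not enough, because the variance might come entirely from rare values far below the mean.
For three rows, this really happens.

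We therefore bias the choice of rows.
We construct a weight $W\geq0$ on quadruples with two properties:
\begin{enumerate}
\item \textbf{Gain:} the $W$-weighted average of $X$ exceeds $\lambda$ by $\Omega(\sqrt\lambda)$.
\item \textbf{Non-degeneracy:} quadruples with a repeated row account for only a small part of this gain.
\end{enumerate}

\subsection{Step 1: Spectral Positivity}

Suppose that all rows have the same number of ones.
Subtract the density from every entry, and let $T$ be the sum, over all columns, of the product of the four centered entries.
We show that
\[ \E\bigl[(X-\lambda)T^j\bigr]\geq0\quad\text{for all } j\geq0,\qquad \E\bigl[(X-\lambda)T\bigr]\geq\tfrac13\E T^2. \]
Put $\sigma^2=\E T^2$, which is $\Omega(\lambda)$, and take $W=(T+\sigma)^2$.
Then $\E[(X-\lambda)W]\geq\frac23\sigma^3$ and $\E W\leq4\sigma^2$, which gives the gain.

The principle behind this step is that nonnegative odd moments turn a two-sided deviation into an upward one.
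This is the spectral positivity, or unbalancing, step of Kelley and Meka~\cite{KM23}, which Kelley, Lovett and Meka~\cite{KLM24} adapted to bipartite graphs.
In coding theory, the same principle and similar cubic test polynomials underlie the bounds of Sidelnikov, Delsarte and Levenshtein; see~\cite{Lev98}.
We take the weight to be a function of $T$ and not of $X$ itself, which is what makes the next step possible.

\subsection{Step 2: Repeated Rows}

In a dense $m\times m$ matrix, the gain $\sigma^3$ may be as small as $m^{3/2}$.
A row is repeated with probability about $1/m$, and then $X-\lambda$ has order $m$.
A weight that is quadratic in $X-\lambda$ would thus receive a contribution of order $m^2$ from repetitions, which is too much.

With our weight, a repetition turns $T$ into a combination of centered correlations of two and three rows.
These are controlled by the variance of $X$.
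If $X\leq\lambda+\kappa\sqrt\lambda$ on all quadruples of distinct rows, the resulting error is $O(\kappa\lambda^{3/2})$ plus terms of lower order.
This has the same order as the gain, but carries the small factor $\kappa$.

\paragraph{Why Four Rows?}
Step 1 uses the convexity of $u\mapsto u^4$ on the whole real line, since the centered entries have both signs.
The function $u\mapsto u^3$ is not convex, and Proposition~\ref{prop:hadamard} shows that no other argument can handle three rows.

\section{Preliminaries}\label{sec:prelims}

We write $u_+=\max\{u,0\}$.
From now on, constants implicit in $O(\cdot)$ are absolute.

\subsection{Matrices and Codegrees}

\begin{definition}[Densities and Codegrees]
Let $A$ be a zero-one matrix with $M$ rows and $m$ columns.
The \emph{density} $d_z$ of a column $z$ is the fraction of its entries that equal one, and the density of $A$ is the average of the $d_z$.
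For $1\leq j\leq M$, define
\[ \Delta_j(A)=\max_{x_1,\dots,x_j}\ \sum_z\prod_{i=1}^jA(x_i,z), \]
where the maximum is over $j$ distinct rows.
\end{definition}

Note that $\Delta_j(A)$ cannot increase when we delete rows or change ones to zeros.
We use the counting bound in the following form.

\begin{lemma}[Counting Bound~\cite{KST54}]\label{lemma:counting}
Let $A$ have $M\geq j$ rows and $m$ columns. Then
\[ \Delta_j(A)\geq\sum_z\bigl(d_z-j/M\bigr)_+^j. \]
In particular, if $A$ has density at least $p\geq j/M$, then $\Delta_j(A)\geq m(p-j/M)^j$.
\end{lemma}
\begin{proof}
Choose $j$ distinct rows uniformly at random.
If $Md_z\geq j$, they all have a one in column $z$ with probability
$\prod_{i=0}^{j-1}\frac{Md_z-i}{M-i}\geq(d_z-j/M)^j$.
Summing over $z$ gives the first claim, and Jensen's inequality gives the second.
\end{proof}

\subsection{Convexity of the Fourth Power}

\begin{lemma}\label{lemma:quartic}
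Let $a\in\R$, and let $b_1,\dots,b_\ell\in\R$ have sum zero. Then
\[ \sum_i\bigl((a+b_i)^4-a^4\bigr)\ \geq\ \max\Bigl\{\ \frac13\sum_ib_i^4,\ \ 2a^2\sum_ib_i^2\ \Bigr\}. \]
\end{lemma}
\begin{proof}
For every $b\in\R$,
\[ (a+b)^4-a^4-4a^3b=\tfrac13b^4+\tfrac23b^2(3a+b)^2=2a^2b^2+b^2(2a+b)^2. \]
Sum this over $b=b_i$; the linear terms cancel.
\end{proof}

\subsection{Characters, Primes and Sampling}

The following three facts are needed only for the lower bound.

\begin{fact}[Weil's Bound, see {\cite[Theorem 5.41]{LN97}}]\label{fact:weil}
Let $P$ be a prime, and let $\chi$ be a multiplicative character of $\F_P$ of order $q>1$, with $\chi(0)=0$.
If $f\in\F_P[z]$ is monic, is not a $q$-th power, and has at most $k$ distinct roots in its splitting field, then
$\bigl|\sum_{z\in\F_P}\chi(f(z))\bigr|\leq(k-1)\sqrt P$.
\end{fact}

The next fact follows from the prime number theorem in arithmetic progressions with its classical error term.

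\begin{fact}[See~\cite{Dav00}]\label{fact:primes}
For fixed $q$ and all sufficiently large $N$, there is a prime $P\equiv1\pmod{2q}$ with $N<P\leq N+N/\ln N$.
\end{fact}

\begin{fact}[Sampling without Replacement~\cite{Hoe63}]\label{fact:hoeffding}
Let $U$ be a subset of a set of size $P$, and let $D$ be a uniformly random subset of a given size $\ell\geq1$. For every $s>0$,
\[ \Pr\bigl[\,|U\cap D|\leq \ell|U|/P-s\,\bigr]\leq e^{-2s^2/\ell}. \]
\end{fact}

\section{Regularization}\label{sec:regularization}

The positivity argument needs all rows to have exactly the same number of ones.
It also needs the codegrees of pairs and triples to be at most a constant multiple of their random values.
We must arrange this while losing only a small multiple of $\sqrt\lambda$.

\begin{definition}[Regular Matrix]\label{defn:regular}
A zero-one matrix $B$ with $m$ columns is \emph{$\rho$-regular} if
\begin{enumerate}
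\item it has at least $m/2$ rows,
\item every row has exactly $\rho m$ ones, and
\item $\Delta_j(B)\leq40\,m\rho^j$ for $j=1,2,3$.
\end{enumerate}
\end{definition}

\begin{proposition}\label{prop:regularization}
Let $\epsilon,p\in(0,1]$.
Let $A$ have $m$ columns, $M\geq m$ rows, and density at least $p$.
Suppose that $\lambda:=mp^4\geq10^6\epsilon^{-2}$ and $\Delta_4(A)\leq\lambda+\epsilon\sqrt\lambda$.
Then there is a $\rho$-regular matrix $B$ with $m$ columns and $\rho\leq p$, such that $\mu:=m\rho^4$ satisfies
\[ \mu\geq\lambda/2,\qquad \Delta_4(B)\leq\mu+22\,\epsilon\sqrt\mu. \]
\end{proposition}
\begin{proof}
Put $\delta=\epsilon/\sqrt\lambda$, so that $\Delta_4(A)\leq(1+\delta)\lambda$.
We have $\delta\leq10^{-3}$ and $\delta\lambda\geq1000$.
Since $pM\geq pm\geq\lambda$, it follows that
\begin{equation}\label{eqn:M_large}
1/M\leq \delta p/1000.
\end{equation}

\emph{Sparse columns.}
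Let $u_z=(d_z-4/M)_+/p$.
The average of $u_z$ is at least $1-\delta/4$ by~\eqref{eqn:M_large}, and the average of $u_z^4$ is at most $1+\delta$ by Lemma~\ref{lemma:counting}.
Thus the average of $u_z^4-4u_z+3$ is at most $2\delta$.
The polynomial $u^4-4u+3$ is nonnegative everywhere, and is at least $1$ on $[0,1/2]$.
So at most $2\delta m$ columns have $d_z<p/2$.
Replace all entries in these columns by zeros, and call the resulting matrix $A_1$.
It still has $m$ columns, and its density is at least $(1-\delta)p$.

\emph{Codegrees.}
Fix $j\in\{1,2,3\}$ and $j$ distinct rows of $A_1$.
Let $Y$ be the set of columns in which all of them have a one.
Among the other $M-j$ rows, each column of $Y$ has density at least $p/2-3/M$.
Apply Lemma~\ref{lemma:counting} to these rows and the columns $Y$, in order to choose $4-j$ further rows.
Using~\eqref{eqn:M_large}, we get
\[ 2mp^4\geq\Delta_4(A_1)\geq|Y|\,(p/2-7/M)^{4-j}\geq|Y|\,(0.4p)^{4-j}. \]
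Hence $\Delta_j(A_1)\leq32\,mp^j$.

\emph{Rows.}
Let $R$ consist of the $\lceil M/2\rceil$ rows of $A_1$ with the most ones.
Let $p_1\geq(1-\delta)p$ be the density of these rows, and let $p_2$ be the density of the others.
Lemma~\ref{lemma:counting}, applied to $R$, gives $m(p_1-8/M)^4\leq(1+\delta)mp^4$.
Therefore
\[ p_1\leq(1+\delta/4)p+8/M\leq(1+\delta)p. \]
At least a third of the rows lie outside $R$, and the overall density is at least $(1-\delta)p$.
This forces $p_2\geq(1-5\delta)p$.
By the choice of $R$, each of its rows has at least $p_2m$ ones.

Define $\rho$ by $\rho m=\lceil(1-5\delta)pm\rceil$.
Since $5\delta pm\geq1$, we have $(1-5\delta)p\leq\rho\leq p$.
Let $B$ be obtained from the rows $R$ of $A_1$ by changing ones to zeros until every row has exactly $\rho m$ ones.
For $j\leq3$ we have $\Delta_j(B)\leq32mp^j\leq40m\rho^j$, so $B$ is $\rho$-regular.
Finally, $\mu\geq(1-20\delta)\lambda\geq0.98\lambda$, and
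\[ \Delta_4(B)\leq(1+\delta)\lambda\leq\mu+21\,\epsilon\sqrt\lambda\leq\mu+22\,\epsilon\sqrt\mu.\qedhere \]
\end{proof}

\section{Spectral Positivity for Four Rows}\label{sec:positivity}

This section proves the following.

\begin{proposition}\label{prop:regular}
For every $\theta\in(0,1)$, there are $\kappa\in(0,1]$ and $\mu_0$ such that every $\rho$-regular matrix $B$ with $m$ columns, $\rho\leq\theta$, and $\mu:=m\rho^4\geq\mu_0$ satisfies
\[ \Delta_4(B)>\mu+\kappa\sqrt\mu. \]
\end{proposition}

Fix a $\rho$-regular matrix $B$ with $m$ columns and $M\geq m/2$ rows, and assume that $\mu=m\rho^4\geq8$.
For a row $x$ and columns $z,z'$, define
\[ f_x(z)=B(x,z)-\rho,\qquad \Sigma(z,z')=\E_x\bigl[f_x(z)f_x(z')\bigr], \]
where the expectation is over a uniformly random row.
Since every row has $\rho m$ ones,
\begin{equation}\label{eqn:zero_sum}
\sum_zf_x(z)=0\quad\text{for every }x,\qquad\sum_{z}\Sigma(z,z')=0\quad\text{for every }z'.
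\end{equation}
Define $\gamma,\sigma\geq0$ by
\[ \gamma^2=\sum_{z,z'}\Sigma(z,z')^2,\qquad\sigma^2=\sum_{z,z'}\Sigma(z,z')^4. \]
The diagonal entries of $\Sigma$ have average $\rho(1-\rho)$.
Keeping only these entries and using convexity, we get
\begin{equation}\label{eqn:sigma_lower}
\sigma\geq(1-\rho)^2\sqrt\mu.
\end{equation}

Let $x_1,\dots,x_4$ be independent uniformly random rows, and put
\[ X=\sum_z\prod_{i=1}^4B(x_i,z),\qquad T=\sum_z\prod_{i=1}^4f_{x_i}(z),\qquad W=(T+\sigma)^2. \]
Expanding the square gives $\E T^2=\sigma^2$, and hence $\E W\leq4\sigma^2$.

\subsection{The Gain}

\begin{lemma}[Spectral Positivity]\label{lemma:positivity}
For every integer $j\geq0$, we have $\E[(X-\mu)T^j]\geq0$.
Moreover, $\E[(X-\mu)T]\geq\sigma^2/3$.
Consequently,
\[ \E\bigl[(X-\mu)W\bigr]\geq\tfrac23\sigma^3. \]
\end{lemma}
\begin{proof}
Let $\psi$ be any real function on the rows.
Put $a=\rho\E_x\psi(x)$ and $b_z=\E_x[f_x(z)\psi(x)]$.
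Then $\E_x[B(x,z)\psi(x)]=a+b_z$, and $\sum_zb_z=0$ by~\eqref{eqn:zero_sum}.
Also, $\mu(\E_x\psi(x))^4=ma^4$.
By independence and Lemma~\ref{lemma:quartic},
\begin{equation}\label{eqn:rank_one}
\E\Bigl[(X-\mu)\prod_{i=1}^4\psi(x_i)\Bigr]=\sum_z\bigl((a+b_z)^4-a^4\bigr)\geq\frac13\sum_zb_z^4\geq0.
\end{equation}

Now $T^j$ is a sum of products $\prod_i\psi(x_i)$, one for each tuple of columns $(z_1,\dots,z_j)$, with $\psi(x)=f_x(z_1)\cdots f_x(z_j)$.
For $j=0$, this means $\psi=1$.
The first claim follows from~\eqref{eqn:rank_one}.
For $j=1$ we have $b_z=\Sigma(z,z_1)$, so summing~\eqref{eqn:rank_one} over $z_1$ gives the second claim.
The last claim follows from $W=T^2+2\sigma T+\sigma^2$.
\end{proof}

\subsection{Quadruples with a Repeated Row}

For $j\in\{1,2,3\}$, let $\mathcal D_j$ be the event that exactly $j$ distinct rows occur among $x_1,\dots,x_4$.
Let $\mathcal D=\mathcal D_1\cup\mathcal D_2\cup\mathcal D_3$.
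By Definition~\ref{defn:regular},
\begin{equation}\label{eqn:degenerate_basic}
\Pr[\mathcal D_j]=O(m^{j-4}),\qquad X\leq40\,m\rho^j\ \text{ on }\mathcal D_j.
\end{equation}
In particular,
\begin{equation}\label{eqn:degenerate_moments}
\E[X\ind_{\mathcal D}]=O\Bigl(\sum_{j=1}^3m^{j-3}\rho^j\Bigr)=O(1),\qquad
\E[X^2\ind_{\mathcal D}]=O\Bigl(\sum_{j=1}^3m^{j-2}\rho^{2j}\Bigr)=O(\mu).
\end{equation}

We first show that an upper bound on $\Delta_4(B)$ controls $\gamma$.

\begin{lemma}\label{lemma:gamma}
If $\Delta_4(B)\leq\mu+\kappa\sqrt\mu$ for some $\kappa\in(0,1]$, then $\rho^4\gamma^2\leq\kappa\mu^{3/2}+O(\mu)$.
\end{lemma}
\begin{proof}
Let $e_z=\E_xf_x(z)$, so that $\sum_ze_z=0$. We can write
\[ \E_x\bigl[B(x,z)B(x,z')\bigr]=\rho^2+\beta(z,z'),\qquad\beta(z,z')=\Sigma(z,z')+\rho(e_z+e_{z'}). \]
By~\eqref{eqn:zero_sum} and the symmetry of $\Sigma$, the numbers $\beta(z,z')$ have sum zero, and $\sum_{z,z'}\Sigma(z,z')(e_z+e_{z'})=0$.
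The latter identity gives $\sum_{z,z'}\beta(z,z')^2\geq\gamma^2$.
By Lemma~\ref{lemma:quartic} with $a=\rho^2$,
\[ \E X^2=\sum_{z,z'}\bigl(\rho^2+\beta(z,z')\bigr)^4\geq\mu^2+2\rho^4\gamma^2. \]
On the other hand, \eqref{eqn:degenerate_moments} gives
\[ \E X^2\leq\Delta_4(B)^2+\E[X^2\ind_{\mathcal D}]\leq\mu^2+2\kappa\mu^{3/2}+O(\mu).\qedhere \]
\end{proof}

\begin{lemma}\label{lemma:degenerate}
If $\Delta_4(B)\leq\mu+\kappa\sqrt\mu$ for some $\kappa\in(0,1]$, then
\[ \E[XW\ind_{\mathcal D}]=O\bigl(\kappa\mu^{3/2}+\mu^{3/4}\sigma+\mu+\sigma^2\bigr). \]
\end{lemma}
\begin{proof}
We have $W\leq2T^2+2\sigma^2$, and $\sigma^2\E[X\ind_{\mathcal D}]=O(\sigma^2)$ by~\eqref{eqn:degenerate_moments}.
It remains to bound $\E[XT^2\ind_{\mathcal D_j}]$ for each $j$.

First let $j\leq2$.
Note that $|f_x(z)|\leq\min\{1,\,B(x,z)+\rho\}$.
On $\mathcal D_1$, this gives $|T|\leq2m\rho$.
On $\mathcal D_2$, if the two distinct rows are $x$ and $y$, it gives
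\[ |T|\leq\sum_z\bigl(B(x,z)+\rho\bigr)\bigl(B(y,z)+\rho\bigr)\leq43\,m\rho^2. \]
By~\eqref{eqn:degenerate_basic}, these two cases contribute
$O\bigl(m^{-3}(m\rho)^3+m^{-2}(m\rho^2)^3\bigr)=O(\mu)$.

Now let $j=3$.
There are six possible positions for the equal pair, and each equality has probability $1/M$.
By symmetry and~\eqref{eqn:degenerate_basic},
\[ \E[XT^2\ind_{\mathcal D_3}]\leq40m\rho^3\cdot\frac6M\cdot\E[T^2\mid x_1=x_2]\leq480\,\rho^3\,\E[T^2\mid x_1=x_2]. \]
Since $f_x(z)\in\{-\rho,1-\rho\}$, we have $f_x(z)^2=(1-2\rho)f_x(z)+\rho(1-\rho)$.
So when $x_1=x_2$,
\[ T=(1-2\rho)T_3+\rho(1-\rho)T_2, \]
where
\[ T_3=\sum_zf_{x_2}(z)f_{x_3}(z)f_{x_4}(z),\qquad T_2=\sum_zf_{x_3}(z)f_{x_4}(z). \]
The rows $x_2,x_3,x_4$ remain independent and uniform under this conditioning.
Thus $\E T_2^2=\gamma^2$, and $\E T_3^2=\sum_{z,z'}\Sigma(z,z')^3\leq\gamma\sigma$ by Cauchy--Schwarz.
It follows that
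\[ \E[XT^2\ind_{\mathcal D_3}]=O\bigl(\rho^3\gamma\sigma+\rho^5\gamma^2\bigr). \]
By Lemma~\ref{lemma:gamma}, we have $\rho^5\gamma^2\leq\kappa\mu^{3/2}+O(\mu)$ and $\rho^3\gamma\leq\rho^2\gamma=O(\mu^{3/4})$.
This completes the proof.
\end{proof}

\subsection{Comparing the Two Estimates}

\begin{proof}[Proof of Proposition~\ref{prop:regular}]
Suppose that $\Delta_4(B)\leq\mu+\kappa\sqrt\mu$, where $\kappa\in(0,1]$.
Outside $\mathcal D$ we have $X-\mu\leq\kappa\sqrt\mu$, and on $\mathcal D$ we use $X-\mu\leq X$.
Since $W\geq0$, Lemmas~\ref{lemma:positivity} and~\ref{lemma:degenerate} give
\begin{align*}
\tfrac23\sigma^3\leq\E\bigl[(X-\mu)W\bigr]&\leq\kappa\sqrt\mu\cdot\E W+\E[XW\ind_{\mathcal D}]\\
&\leq4\kappa\sqrt\mu\,\sigma^2+O\bigl(\kappa\mu^{3/2}+\mu^{3/4}\sigma+\mu+\sigma^2\bigr).
\end{align*}
By~\eqref{eqn:sigma_lower}, we have $\sqrt\mu\leq(1-\theta)^{-2}\sigma$.
So there is $K\geq1$, depending only on $\theta$, such that whenever $\sigma\geq1$,
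\[ \tfrac23\sigma^3\leq K\bigl(\kappa\sigma^3+\sigma^{5/2}\bigr). \]
Choose $\kappa=1/(4K)$, and choose $\mu_0\geq 8$ so large that~\eqref{eqn:sigma_lower} forces $\sigma\geq16K^2$.
The right side is then at most $\sigma^3/2$, a contradiction.
\end{proof}

\section{The Upper Bounds}\label{sec:upper}

\subsection{From Four Rows to \texorpdfstring{$k$}{k} Rows}

\begin{proof}[Proof of Theorem~\ref{thm:excess}]
We use induction on $k$, proving the statement for all $\theta$ at once.

For $k=4$, take $\kappa,\mu_0$ from Proposition~\ref{prop:regular}.
Set $c=\kappa/22$ and $\lambda_0=\max\{10^6c^{-2},2\mu_0\}$.
If $\Delta_4(A)\leq\lambda+c\sqrt\lambda$, then Proposition~\ref{prop:regularization} with $\epsilon=c$ produces a matrix that contradicts Proposition~\ref{prop:regular}.

Now let $k\geq5$, and let $A$ have $M\geq m$ rows and density $\bar d\geq p$.
For a uniformly random row $x$,
\begin{align*}
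\E_x\sum_zA(x,z)\bigl((k-1)d_z-(k-2)p\bigr)&=\sum_z\bigl((k-1)d_z^2-(k-2)p\,d_z\bigr)\\
&\geq m\bar d\,\bigl((k-1)\bar d-(k-2)p\bigr)\geq mp^2.
\end{align*}
Fix a row $x_0$ for which the sum is at least $mp^2$, and let $Y$ be the set of columns in which it has a one.
Write the average of $d_z$ over $z\in Y$ as $up$.
Then
\[ |Y|\cdot\bigl((k-1)u-(k-2)\bigr)\geq mp. \]
In particular, $u>\frac{k-2}{k-1}>\frac12$, and
\begin{equation}\label{eqn:lambda_Y}
\lambda_Y:=|Y|(up)^{k-1}\geq g(u)\,\lambda,\qquad\text{where}\quad g(u)=\frac{u^{k-1}}{(k-1)u-(k-2)}.
\end{equation}

On the interval $\bigl(\frac{k-2}{k-1},\infty\bigr)$, the function $g$ is continuous and tends to infinity at both ends.
By Bernoulli's inequality, $g(u)\geq1$, with equality only at $u=1$.
Hence we can choose $\eta=\eta(k,\theta)>0$ such that
\begin{equation}\label{eqn:eta}
g(u)\leq1+\eta\quad\Longrightarrow\quad u\leq\theta^{-1/2}\ \text{ and }\ (1+\eta)u^{1-k}\leq\theta^{-1/2}.
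\end{equation}

Let $A'$ be the submatrix formed by the columns $Y$ and all rows other than $x_0$.
Then $\Delta_k(A)\geq\Delta_{k-1}(A')$, and $A'$ has density at least $p':=up-1/M$.
Note also that $upM\geq pm/2\geq\lambda/2$.
We distinguish two cases, taking $\lambda$ sufficiently large in terms of $k$ and $\theta$.

\begin{enumerate}
\item Suppose that $\lambda_Y>(1+\eta)\lambda$. Here the counting bound is enough. By Lemma~\ref{lemma:counting},
\[ \Delta_{k-1}(A')\geq|Y|\,(up-2k/M)^{k-1}\geq\lambda_Y\bigl(1-4k^2/\lambda\bigr)\geq\lambda+\sqrt\lambda. \]

\item Suppose that $\lambda_Y\leq(1+\eta)\lambda$.
Then $g(u)\leq1+\eta$ by~\eqref{eqn:lambda_Y}.
So~\eqref{eqn:eta} gives $p'\leq\sqrt\theta$, and also
\[ |Y|=\frac{\lambda_Y}{(up)^{k-1}}\leq(1+\eta)u^{1-k}pm\leq\sqrt\theta\,m<m. \]
Thus $A'$ has at least as many rows as columns.
Moreover,
\[ |Y|(p')^{k-1}\geq\lambda_Y(1-2k/\lambda)\geq\lambda-2k. \]
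Let $c'$ be the constant given by the induction hypothesis for $k-1$ and $\sqrt\theta$. Then
\[ \Delta_{k-1}(A')\geq\lambda-2k+c'\sqrt{\lambda-2k}\geq\lambda+\tfrac{c'}2\sqrt\lambda. \]
\end{enumerate}
In both cases, the theorem holds with $c=\min\{1,c'/2\}$.
\end{proof}

\subsection{Ramsey and Zarankiewicz Numbers}

In this subsection, $c$ is the constant of Theorem~\ref{thm:excess} for $k$ and $\theta=1/2$, and $c_k=c/2$.

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:ramsey}]
Let $N=\lfloor q^k(n-c_k\sqrt n)\rfloor$, and color the edges of $K_N$ with $q$ colors.
The adjacency matrix of the most frequent color has density at least $p=(1-1/N)/q\leq1/2$.
We have
\[ \lambda=Np^k\geq\frac{N-k}{q^k}\geq n-c_k\sqrt n-1. \]
If $n$ is large in terms of $k$ alone, then $\lambda\geq\lambda_0$ and $\lambda+c\sqrt\lambda\geq n$.
By Theorem~\ref{thm:excess}, some $k$ distinct vertices have at least $n$ common neighbors in this color.
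None of these neighbors is among the $k$ vertices, because the matrix has zero diagonal.
This gives a monochromatic $K_{k,n}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:zarankiewicz}]
Put $\lambda=t-c_k\sqrt t$ and $p=(\lambda/N)^{1/k}\leq1/2$.
For large $t$, we have $\lambda\geq\lambda_0$ and $\lambda+c\sqrt\lambda\geq t$.
By Theorem~\ref{thm:excess}, every $N\times N$ zero-one matrix with at least $pN^2=\lambda^{1/k}N^{2-1/k}$ ones has an all-one submatrix on $k$ rows and $t$ columns.
This bounds $z(N;k,t)$.
The inequality $2\cdot\ex(N,K_{k,t})\leq z(N;k,t)$ follows by taking adjacency matrices.
\end{proof}

\section{Constructions}\label{sec:constructions}

\subsection{The Lower Bound for All Large \texorpdfstring{$n$}{n}}

We use the cyclotomic coloring, with the standard estimate for common neighborhoods that goes back to Graham and Spencer~\cite{GS71}.
To cover every number of vertices, we start from a slightly larger prime and delete vertices at random.

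\begin{lemma}\label{lemma:cyclotomic}
Fix $k,q\geq2$.
For all sufficiently large $N$, there is a $q$-coloring of the edges of $K_N$ in which any $k$ distinct vertices have at most $N/q^k+3k\sqrt N$ common neighbors in each color.
\end{lemma}
\begin{proof}
Take a prime $P$ as in Fact~\ref{fact:primes}, and a character $\chi$ of $\F_P$ of order $q$.
Since $q$ divides $(P-1)/2$, we have $\chi(-1)=1$.
So we may color each pair $\{x,y\}\subseteq\F_P$ by the $q$-th root of unity $\chi(x-y)$.

Let $U$ be the common neighborhood, in color $\omega$, of distinct vertices $x_1,\dots,x_k$.
By orthogonality,
\[ |U|=\frac1{q^k}\sum_{a\in\{0,\dots,q-1\}^k}\omega^{-(a_1+\dots+a_k)}\sum_{z\notin\{x_1,\dots,x_k\}}\chi\Bigl(\prod_{i=1}^k(z-x_i)^{a_i}\Bigr). \]
For $a=0$, the inner sum is $P-k$.
For $a\neq0$, it has absolute value at most $(k-1)\sqrt P+k$, by Fact~\ref{fact:weil}.
Hence $|U|\leq P/q^k+2k\sqrt P$.

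Now delete a uniformly random set $D$ of $P-N\leq N/\ln N$ vertices.
Apply Fact~\ref{fact:hoeffding} with $s=\sqrt{kN}$.
With probability at least $1-N^{-2k}$,
\[ |U\setminus D|\leq\frac NP\,|U|+\sqrt{kN}\leq\frac N{q^k}+3k\sqrt N. \]
There are at most $qP^k<N^{2k}$ sets $U$, so some choice of $D$ works for all of them.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:ramsey}]
Let $N=\lfloor q^k(n-4kq^{k/2}\sqrt n)\rfloor$.
Since $\sqrt N\leq q^{k/2}\sqrt n$, we have $N/q^k+3k\sqrt N<n$.
The coloring of Lemma~\ref{lemma:cyclotomic} therefore has no monochromatic $K_{k,n}$, and $r_q(K_{k,n})\geq N+1$.
\end{proof}

\subsection{At Most Three Rows}

For completeness, we include the standard Hadamard construction.
It shows that the assumption $k\geq4$ is needed in Theorem~\ref{thm:excess} and in the upper bound of Theorem~\ref{thm:ramsey}.

\begin{proposition}\label{prop:hadamard}
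Let $N\geq8$ be a power of $2$.
There is a symmetric $N\times N$ zero-one matrix $A$ of density $1/2$ such that both $A$ and its complement satisfy $\Delta_k\leq N/2^k$ for $k=1,2,3$.
Consequently, $r_2(K_{k,n})\geq2^k(n-1)+1$ for $k\leq3$ and $n=N/2^k+1$.
\end{proposition}
\begin{proof}
Let $H$ be the Sylvester Hadamard matrix of order $N/2$, which is symmetric, and put
\[ S=\begin{pmatrix}H&-H\\-H&H\end{pmatrix}. \]
The columns of $S$ come in opposite pairs.
So the entrywise product of an odd number of rows has sum zero.
Two distinct rows have inner product $0$ or $-N$.
Hence, for $k\leq3$ distinct rows $x_1,\dots,x_k$ and either sign $\xi\in\{-1,1\}$, expanding the product gives
\[ \sum_z\prod_{i=1}^k\frac{1+\xi S(x_i,z)}2\leq\frac N{2^k}. \]
Take $A(x,z)=(1+S(x,z))/2$.
Coloring the edge $\{x,z\}$ by the sign $S(x,z)$ gives the Ramsey bound.
\end{proof}

\end{document}
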